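\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Ass{\operatorname{Ass}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Rad{\operatorname{Rad}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\dm}{{\langle m\rangle}}

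\begin{document}

\title[Endomorphisms of local cohomology]
{On endomorphisms of local cohomology modules: arbitrary regular rings and arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of height $c$ in a regular ring $R$, which need not be local, complete or of equal characteristic. We prove that $\End_R(H^c_I(R))$ is a regular Noetherian ring, and we identify it with an explicit completion of an \'etale $R$-algebra. If $R$ is a complete regular local ring containing a field, or is smooth over a field, we treat all cohomological degrees: modulo a nilpotent ideal, $\End_R(H^i_I(R))$ is an Azumaya algebra over a completion of an \'etale $R$-algebra. Examples show that the nilpotent ideal cannot be omitted and that the second result fails in mixed characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian ring, let $I \subset R$ be an ideal of height $c$, and put $B = \End_R(H^c_I(R))$. Schenzel proved that $B$ is commutative if $R$ is a local Gorenstein ring. For a complete regular local ring containing a field he showed that $B$ is a free $R$-module of finite rank, and he described its rank and its maximal ideals by connectedness properties of $V(I)$ (cf. \cite[Theorem 1.1]{S1}). Related work deals with cohomologically complete intersections (cf. \cite{HSt}, \cite{HeS}), with the first non-vanishing module over other rings (cf. \cite{Mah}, \cite{S2}) and with $H^{\dim R}_I(R)$ (cf. \cite{ES}). We know of no structure theorem for $B$ over a general regular ring, or for $\End_R(H^i_I(R))$ in a general degree $i$.

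We prove such a theorem in both situations. Module-finiteness fails in each of them (cf. Section 6), and the following construction takes its place. An $R$-algebra $A$ is \emph{unramified} if it is of finite type and $\Omega_{A/R} = 0$. Then $A = S/\fj$ for an \'etale $R$-algebra $S$, and
\[
\hat R^A := \varprojlim S/\fj^m
\]
depends only on $A$ (cf. Lemma \ref{2.1}). For $A = R/I$ this is the $I$-adic completion $\hat R^I$.

\begin{theorem} \label{1.1}
Let $R$ be any regular ring and $I$ a proper ideal of height $c$. Let $I_0$ be the intersection of the primes of height $c$ containing $I$, and let $D$ be the $S_2$-ification of $R/I_0$. Put $B = \End_R(H^c_I(R))$. Then:
\begin{itemize}
\item[(a)] $D$ has a largest unramified $R$-subalgebra $A$, and $B \simeq \hat R^A$.
\item[(b)] $B$ is a regular Noetherian ring, flat over $R$. Its maximal ideals correspond to those of $A$.
\item[(c)] The natural map $\hat R^{I_0} \to B$ is an isomorphism if and only if $A = R/I_0$.
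\end{itemize}
\end{theorem}

Schenzel's results on regular rings are a special case (cf. Remark \ref{3.2}). Part (b) answers, for regular rings, his question whether $B$ is Noetherian (cf. \cite{S1}, \cite{S2}). Our second theorem removes the restriction on the degree.

\begin{theorem} \label{1.2}
Let $R$ be a complete regular local ring containing a field, or a smooth algebra over a field. Let $M = H^i_I(R) \neq 0$, where $I$ and $i$ are arbitrary, and put $\Lambda = \End_R(M)$. Then:
\begin{itemize}
\item[(a)] $\Lambda$ has a largest nilpotent ideal $N$.
\item[(b)] The center $C$ of $\Lambda/N$ is isomorphic to $\hat R^A$ for an unramified $R$-algebra $A$. So $C$ is a regular Noetherian ring, flat over $R$.
\item[(c)] $\Lambda/N$ is an Azumaya algebra over $C$. In particular it is a finitely generated projective $C$-module and a Noetherian ring.
\item[(d)] Suppose that $R$ is complete local and that $0:_M \fp$ is finitely generated for all $\fp \in \Ass M$, as is the case for $i = c$. Then $\Lambda/N$ is a free $R$-module of finite rank.
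\end{itemize}
\end{theorem}

The ring $\Lambda$ itself need not be Noetherian, and $\Lambda/N$ need not be commutative (cf. Example \ref{6.2}). The common generalization of the two theorems, to all degrees over all regular rings, is false (cf. Example \ref{6.3}).

The method also applies to formal functions. The ring of regular functions on a quasi-affine variety can fail to be Noetherian, but this does not happen for its formal neighbourhood.

\begin{corollary} \label{1.3}
Let $R$ be a polynomial or power series ring over a field, and let $Y \subset \Spec R$ be locally closed. The ring of global functions on the formal completion of $\Spec R$ along $Y$ has the form $\hat R^A$. In particular it is Noetherian and regular.
\end{corollary}

Section 2 collects auxiliary facts. In Section 3 we prove Theorem \ref{1.1} by gluing local expansions, which are supplied by the Second Vanishing Theorem. Section 4 contains the main tool for Theorem \ref{1.2}, a finiteness theorem for rings of formal functions that are closed under differentiation. It is modelled on the argument of Cartan and Thullen \cite{CT}, who continue a function by means of its Taylor series; for earlier continuation theorems in formal geometry see Faltings \cite{F1}, \cite{F2}. Theorem \ref{1.2} is proved in Section 5, and the examples are in Section 6.

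\section{Preliminaries and auxiliary constructions}

Rings are commutative, except for endomorphism rings and the rings derived from them in Section 5. We write $k(\fp)$ for the residue field at $\fp$, $\hat R_\fp$ for the completion of $R_\fp$, and $\fa^{(m)}$ for the intersection of the isolated primary components of $\fa^m$. A \emph{geometric point} of a ring is a homomorphism to an algebraically closed field. In this section $R$ is Noetherian, and $R_\eta$ is its strict Henselization at a geometric point $\eta$. The first two lemmas are standard.

\begin{lemma} \label{2.1}
Let $A$ be an unramified $R$-algebra.
\begin{itemize}
\item[(a)] $A = S/\fj$ for an \'etale $R$-algebra $S$.
\item[(b)] Let $C$ be an $R$-algebra with a nilpotent ideal $J$ such that $C/J = A$. Then $S \to A$ lifts uniquely to $S \to C$, and the lift is onto if $\Omega_{C/R} = 0$. In particular $\hat R^A$ does not depend on $S$.
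\item[(c)] $\hat R^A$ is Noetherian and flat over $R$, and it is regular if $R$ is. If $R$ is complete local and $A$ is module-finite, then $\hat R^A$ is finite \'etale over $R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $A = R[z_1,\dots,z_r]/\fa$. Since $\Omega_{A/R} = 0$, there are $g_1,\dots,g_r \in \fa$ whose Jacobian determinant $\delta$ is $1$ modulo $\fa$. Take $S = (R[z]/(g))_\delta$.

(b) The lift exists and is unique because $S$ is \'etale. It splits the ring $C/(\fj C + J^2)$ as $A \oplus J/(\fj C + J^2)$, and the second projection is an $R$-derivation. If $\Omega_{C/R} = 0$, then $J = \fj C + J^2$. By nilpotence $J = \fj C$ and $S \to C$ is onto.

(c) The first assertions hold for $S$ and pass to its completion. In the last case $\hat R^A$ is an inverse limit of finite $R$-modules, so it is $\fm$-adically separated. Its closed fibre is a factor of the finite \'etale algebra $S/\fm S$. Now apply \cite[Theorem 8.4]{M}.
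\end{proof}

\begin{lemma} \label{2.2}
For an ideal $\fa$ of a regular ring, the filtrations $\{\fa^m\}$ and $\{\fa^{(m)}\}$ define the same topology.
\end{lemma}

\begin{proof}
Let $Q$ be a $\fq$-primary component of $\fa^l$, and let $\fp \subset \fq$ be a minimal prime of $\fa$. By \cite[(38.3)]{N} we have $\fa^{(m)} \subset \fp^{(m)} \subset \fq^{(m)}$, and $\fq^{(m)} \subset Q$ for large $m$.
\end{proof}

Let $D$ be a module-finite $R$-algebra. For a geometric point $\eta$ of $R$ let $D(\eta)$ be the set of its extensions to $D$. Then $D \otimes_R R_\eta$ is a product of local rings indexed by $D(\eta)$. Let $e_\xi$, $\xi \in D(\eta)$, be the corresponding idempotents.

\begin{lemma} \label{2.3}
Let $Z \subset \Spec (D \otimes_R D)$ be an open and closed subset that induces an equivalence relation on every $D(\eta)$. Then there is an unramified subalgebra $A \subset D$ such that, for every $\eta$ and every class $\gamma \subset D(\eta)$, the idempotent $e_\gamma = \sum_{\xi \in \gamma} e_\xi$ lies in $A \otimes_R R_\eta$.
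\end{lemma}

\begin{proof}
Let $\epsilon$ be the idempotent that is $1$ exactly on $Z$. Over $R_\eta$ we have $\epsilon = \sum_\gamma e_\gamma \otimes e_\gamma$. The $e_\gamma$ and this equation are defined over an \'etale neighbourhood of $\eta$. By quasi-compactness there are a faithfully flat \'etale $R$-algebra $R'$ and orthogonal idempotents $e_1,\dots,e_r \in D \otimes_R R'$ with sum $1$ such that $\epsilon = \sum e_l \otimes e_l$ over $R'$.

The algebra $A' = \sum R'e_l$ is a quotient of $(R')^r$, so it is unramified over $R'$. Over a strictly Henselian local $R'$-algebra the non-zero $e_l$ are exactly the idempotents of the classes. Hence the two pull-backs of $A'$ to $D \otimes_R R' \otimes_R R'$ agree. By faithfully flat descent $A' = A \otimes_R R'$ for an unramified subalgebra $A \subset D$. It has the required property because $R \to R_\eta$ factors through $R'$.
\end{proof}

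\begin{remark} \label{2.4}
We use the following case of the Second Vanishing Theorem. Let $T$ be an $n$-dimensional complete regular local ring with separably closed residue field, and let $\fq$ be a prime with $\dim T/\fq \geq 2$. Then
\[
H^{n-1}_\fq(T) = H^n_\fq(T) = 0.
\]
In equal characteristic this is due to Ogus and Peskine--Szpiro (cf. \cite[Theorem 2.9]{HL}). The unramified case is due to Zhang \cite[Theorem 1.4]{Z} and the ramified case to Scheffelin \cite[Theorem 1.3]{Sch}. It is needed only for Theorem \ref{1.1}.
\end{remark}

\section{The case of arbitrary regular rings}

Let $R$ be regular. The minimal injective resolution of $R$ gives
\begin{equation} \label{ker}
H^c_I(R) = \ker \Big( \bigoplus_{\fp} E(R/\fp) \to \bigoplus_{\fq} E(R/\fq) \Big),
\end{equation}
where $\fp$ and $\fq$ run through the primes of $V(I)$ of height $c$ and $c+1$. Hence $H^c_I(R) = H^c_{I_0}(R)$. From now on we assume that all minimal primes $\fp_1,\dots,\fp_s$ of $I$ have height $c$. This condition is stable under flat base change.

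Let $\omega_m = \Ext^c_R(R/I^m,R)$ be the annihilator of $I^m$ in $H^c_I(R)$, and put $B_m = \End_R(\omega_m)$. As in \cite{S1} we have $B = \varprojlim B_m$. The ring $B_m$ is the $S_2$-ification of $R/I^{(m)}$ (cf. \cite{HH1}). It is module-finite over $R$, it commutes with flat base change, and
\[
R/I^{(m)} \subset B_m \subset Q_m := \prod_j R_{\fp_j}/I^m R_{\fp_j}.
\]
If $\fq \supset I$ has height at most $c+1$, then $(R/I^{(m)})_\fq$ is Cohen--Macaulay with canonical module $(\omega_m)_\fq$, so it equals $(B_m)_\fq$. By \eqref{ker}, an element of $Q_m$ lies in $B_m$ as soon as it does so at all primes of height $c+1$.

\begin{proposition} \label{3.1}
Suppose that $R = T$ is complete local with separably closed residue field. Then $B$ is a product of copies of $T$, and its primitive idempotents map bijectively to those of $B_1$.
\end{proposition}

\begin{proof}
Consider the Hochster--Huneke graph, in which $\fp_j$ and $\fp_l$ are joined if they lie in a common prime of height $c+1$. By \eqref{ker}, the module $H^c_I(T)$ and the rings $B$ and $B_m$ decompose according to its components. So we may assume that the graph is connected. An idempotent of $B_1$ takes the same value at adjacent vertices, so it is trivial. It remains to show that every $f \in B$ lies in $T$.

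Call $\fq \supset I$ \emph{good} if $(B_m)_\fq = (T/I^{(m)})_\fq$ for all $m$. In this case, by Lemma \ref{2.2}, $f$ defines an element of the $I$-adic completion of $T_\fq$, and hence an element $f_\fq \in \hat T_\fq$. That $I$-adic completion is a regular local ring, so it embeds in $\hat T_{\mathfrak r}$ for all primes $I \subset \mathfrak r \subset \fq$. Therefore, for $g \in T$, we have $f_{\mathfrak r} = g$ if and only if $f_\fq = g$. Primes of height at most $c+1$ are good and the graph is connected. So it suffices to find one good $\fq$ with $f_\fq \in T$.

Let $d = \dim T/I$. If $d \leq 1$, take $\fq = \fm$. For $d \geq 2$ we restrict to a surface (compare \cite[Section 3]{Sch}). The primes that are not good form a countable union of closed sets of dimension at most $d-2$. In a complete local ring, $\fm$ is not a countable union of smaller primes (cf. \cite{Bu}). Using this $d-2$ times, we find $z_1,\dots,z_{d-2} \in \fm$ such that all non-maximal primes containing $I + (z)$ are good. Choose a prime $\fq \supset I + (z)$ with $\dim T/\fq = 2$, and put $U = V(\fq) \setminus \{\fm\}$.

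If $I^{(m)} \subset \fq^a$, then $T/\fq^a \to B_m/\fq^a B_m$ is an isomorphism on $U$. So $f$ defines an element of $\varprojlim_a H^0(U, T/\fq^a)$. Consider the exact sequences
\[
0 \to H^0_\fm(T/\fq^a) \to T/\fq^a \to H^0(U,T/\fq^a) \to H^1_\fm(T/\fq^a) \to 0.
\]
The left terms have finite length, so they satisfy the Mittag-Leffler condition. By local duality the inverse limit of the right terms is the Matlis dual of $H^{\dim T - 1}_\fq(T)$, which is zero by Remark \ref{2.4}. Hence $T \to \varprojlim H^0(U,T/\fq^a)$ is onto, and $f_\fq \in T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
We may assume $I = I_0$, so that $D = B_1$.

\emph{Step 1: $\hat R^A \subset B$ for every unramified subalgebra $A \subset D$.} Write $A = S/\fj$ with $S$ \'etale. The ring $A$ is reduced with total ring of fractions $Q_1$. So $S \to Q_1$ lifts uniquely to $S \to Q_m$, with kernel $\fj^{(m)}$. The image $S_m$ is module-finite and unramified over $R$.

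Let $\fq \supset I$ have height $c+1$, so that $A_\fq = (R/I)_\fq$. The fibre $S_m \otimes k(\fq)$ is reduced, hence equal to $A \otimes k(\fq) = k(\fq)$. By Nakayama's Lemma $R_\fq \to (S_m)_\fq$ is onto. Thus $S_m \subset B_m$, and $\hat R^A = \varprojlim S_m \subset B$ by Lemma \ref{2.2}.

\emph{Step 2: an equivalence relation.} For a flat regular $R$-algebra $T$ put $B(T) = \End_T(H^c_{IT}(T))$. This is functorial for flat maps. Let $\eta$ be a geometric point of $R$, and let $T_\eta$ be the completion of $R_\eta$. By Proposition \ref{3.1},
\[
B(T_\eta) = \prod_{\xi \in D(\eta)} T_\eta e_\xi .
\]
Let $\varepsilon_\xi : B \to T_\eta$ be the component at $\xi$ of the base change map. A geometric point of $D \otimes_R D$ is a pair $\xi,\xi' \in D(\eta)$. Enlarging the target field does not change $T_\eta$, so the condition $\varepsilon_\xi = \varepsilon_{\xi'}$ depends only on the underlying prime. It defines a subset $Z \subset \Spec(D \otimes_R D)$, which induces an equivalence relation on each $D(\eta)$.

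We claim that $Z$ is open and closed. It is enough to show, for primes $w_1 \subset w$, that $w \in Z$ if and only if $w_1 \in Z$. Let $(\xi,\xi')$ be a geometric point at $w$, lying over $\eta$. By going down, the maximal ideal of $D \otimes D \otimes T_\eta$ given by $(\xi,\xi')$ contains a prime over $w_1$. Choose a geometric point $(\zeta,\zeta')$ at that prime. It restricts to a geometric point $(\xi_1,\xi_1')$ at $w_1$, lying over $\eta_1$ say, and to a geometric point of $T_\eta$. Let $\tilde T$ be the completed strict Henselization of $T_\eta$ at the latter. There are flat, hence injective, $R$-algebra maps
\[
T_\eta \to \tilde T \leftarrow T_{\eta_1}.
\]
We have $\zeta(e_\xi) = \zeta(e_{\xi_1}) = 1$. So the component at $\zeta$ of $B \to B(\tilde T)$ is induced both by $\varepsilon_\xi$ and by $\varepsilon_{\xi_1}$. The same holds for $\zeta'$, $\xi'$ and $\xi_1'$, which proves the claim.

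\emph{Step 3: conclusion.} Let $A$ be the algebra attached to $Z$ by Lemma \ref{2.3}, and let $S_m \subset B_m$ be as in Step 1. Idempotents lift uniquely modulo nilpotent ideals. So for each class $\gamma \subset D(\eta)$ the idempotent $e_\gamma \in B_m \otimes T_\eta$ lies in $S_m \otimes T_\eta$. The image of $f \in B$ in $B_m \otimes T_\eta$ is $\sum_\xi \varepsilon_\xi(f)e_\xi$. Since $\varepsilon_\xi(f)$ is constant on classes, this lies in $S_m \otimes T_\eta$. As $\eta$ is arbitrary, faithful flatness shows that $f$ maps into $S_m$. Hence $B = \hat R^A$.

In particular $A$ is the image of $B \to D$, so by Step 1 it contains every unramified subalgebra of $D$. This proves (a) and (c). Part (b) follows from Lemma \ref{2.1}, because $\fj B$ lies in the Jacobson radical of $B$.
\end{proof}

\begin{remark} \label{3.2}
Let $R$ be complete local. Then $B$ is finite and free by Lemma \ref{2.1} (c). By Hensel's Lemma the maximal \'etale subalgebra of $D/\fm D$ lifts to a finite \'etale $R$-algebra mapping to $D$, and its image lies in $A$. So $B$, $A$ and $D$ have the same geometric points over $\fm$. Hence the maximal ideals of $B$ correspond to the components of the graph of $I$, and the rank of $B$ is the number of components over the completed strict Henselization. This recovers the statements on regular rings in \cite[Theorem 1.1]{S1}.
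\end{remark}

\section{On Taylor maps}

\begin{definition} \label{4.1}
A \emph{ring with coordinates} $x_1,\dots,x_n$ is one of the rings $k[x]$, $k[[x]]$ over a field of characteristic zero, or a regular ring of characteristic $p$ with $p$-basis $x_1,\dots,x_n$. Such a ring $R$ is excellent. It has a \emph{Taylor map}, the ring homomorphism
\[
\tau : R \to R[[t_1,\dots,t_n]], \qquad \tau(f) = f(x+t) = \sum_\alpha \partial_\alpha(f)t^\alpha,
\]
where $\partial_0 = \mathrm{id}$ and $\partial_\alpha\partial_\beta = \binom{\alpha+\beta}{\alpha}\partial_{\alpha+\beta}$. A \emph{$\tau$-algebra} is an $R$-algebra $C$ with an extension $\tau : C \to C[[t]]$ that obeys the same rules.
\end{definition}

The map $\tau$ extends uniquely to localizations and strict Henselizations, and by continuity to completions. Tensor products of $\tau$-algebras are $\tau$-algebras. For a homomorphism $\xi : C \to \kappa$ to a field put
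\[
\theta_\xi : C \to \kappa[[t]], \qquad f \mapsto \sum \xi(\partial_\alpha f)t^\alpha .
\]
It carries $\partial_\alpha$ to the corresponding divided derivative in $t$. For a prime $P$ we write $\theta_P$ if $\xi$ is the map $C \to k(P)$.

For an ideal $J \subset C$ let $J^\dm$ be the set of all $f$ with $\partial_\alpha f \in J$ for $|\alpha| < m$. It is the kernel of $C \to (C/J)[t]/(t)^m$, so $J^m \subset J^\dm \subset J$. If $R'$ is a flat $\tau$-algebra and $C' = C \otimes_R R'$, then
\begin{equation} \label{bc}
J^\dm C' = (JC')^\dm .
\end{equation}
Indeed, the map $((C/J)[t]/(t)^m) \otimes_{R,\tau} R' \to (C'/JC')[t]/(t)^m$, $u \otimes r \mapsto u\tau(r)$, is bijective on the graded pieces of the $t$-adic filtration.

\begin{lemma} \label{4.2}
Let $R$ be a ring with coordinates or a strict Henselization of one. Let $\eta : R \to \kappa$ be a geometric point with kernel $\fp$, and put $T = \kappa[[t]]$.
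\begin{itemize}
\item[(a)] $\theta_\eta$ maps a regular system of parameters of $R_\fp$ to part of one of $T$. In particular $\fp^\dm = \fp^{(m)}$.
\item[(b)] $\theta_\eta : R \to T$ is flat with geometrically regular fibres.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathfrak Q$ be a prime of $T$ with contraction $\fq$, and let $y_1,\dots,y_h$ be regular parameters of $R_\fq$. The matrix $(\partial y_j/\partial x_i)$ has rank $h$ modulo $\fq$. In characteristic zero this is the Jacobian criterion (cf. \cite[\S 30]{M}). In characteristic $p$ it holds because $\Omega_{R/\mathbb F_p}$ is free on the $dx_i$ and $k(\fq)$ is separable over $\mathbb F_p$.

Since $\theta_\eta$ commutes with derivatives, the $\theta_\eta(y_j)$ are part of a regular system of parameters of $T_{\mathfrak Q}$. This gives (a), and it shows that $\theta_\eta$ is flat with regular fibres. In characteristic $p$ the elements $\theta_\eta(x_i) = \eta(x_i) + t_i$ form a $p$-basis of $T$, so $R^{1/q} \otimes_R T = T^{1/q}$ for $q = p^e$. Hence $k(\fq)^{1/q} \otimes_R T$ is isomorphic to the regular ring $k(\fq) \otimes_R T$. This completes (b).
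\end{proof}

Call a prime $P$ of a $\tau$-algebra, with contraction $\fp$ to $R$, \emph{admissible} if $k(P)$ is algebraic over $k(\fp)$ and
\[
\theta_P(P) \subset \Rad \big(\theta_P(\fp)\,k(P)[[t]]\big).
\]
For an algebra over a strict Henselization $R'$ it does not matter whether we contract to $R$ or to $R'$. The next result is the continuation principle.

\begin{proposition} \label{4.3}
Let $R$ be a ring with coordinates and $R' = R_\eta$. Let $C$ be a $\tau$-algebra over $R'$, and let $\xi : C \to \kappa$ extend $\eta : R' \to \kappa$. Let $P_1,\dots,P_r \subset \ker \xi$ be admissible primes. Then $R' \to C/\bigcap_l P_l^\dm$ is onto for all $m$.
\end{proposition}

\begin{proof}
Put $\theta = \theta_\xi$ and $T = \kappa[[t]]$, a faithfully flat $R'$-algebra via $\theta$. Fix $P = P_l$. Let $K = k(P)$ and $\fp = P \cap R'$, and let $h$ be the height of $\fp$.

\emph{Step 1: $\fp T$ is prime, and $k(\fp)$ is algebraically closed in $k(\fp T)$.} Let $L$ be a finite extension of $k(\fp)$, and let $V$ be the normalization of $R'/\fp$ in $L$. Since $R'$ is excellent and strictly Henselian, $V$ is finite and local with purely inseparable residue extension. So $V \otimes_{R'} T$ is local. It is normal by Lemma \ref{4.2} (b), hence a domain. Therefore its subring $T/\fp T$ and its localization $L \otimes_{k(\fp)} k(\fp T)$ are domains. As $L$ is arbitrary, the assertion follows.

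\emph{Step 2: $\theta(P)T = \fp T$.} The $C/P$-module $(C/P)[t]/(\tau(P),(t)^a)$ is finitely generated. So the dimension of its fibre at $\xi$ is at least its rank:
\[
\dim_\kappa T/(\theta(P),(t)^a) \geq \dim_K K[[t]]/(\theta_P(P),(t)^a) \quad \text{for all } a.
\]
Comparing Hilbert--Samuel polynomials and using admissibility, we get
\[
\dim T/\theta(P)T \geq \dim K[[t]]/(\theta_P(P)) = n-h.
\]
But $\theta(P)T$ contains the prime $\fp T$, which has height $h$. So the two ideals are equal.

We obtain a map $C/P \to T/\fp T$. It is injective on $R'/\fp$, and $C/P$ is a domain algebraic over $R'/\fp$, so it is injective. By Step 1 we get $K = k(\fp)$. Moreover $\theta$ commutes with derivatives, and $(\fp T)^\dm = (\fp T)^{(m)} = \fp^{(m)}T$ by Lemma \ref{4.2} (a) for $T$ and by flatness. Hence
\begin{equation} \label{pre}
P^\dm = \theta^{-1}(\fp^{(m)}T).
\end{equation}

\emph{Step 3: $R'_\fp \to (C/P^\dm)_\fp$ is onto.} For $m = 1$ this says that $K = k(\fp)$. To pass from $m$ to $m+1$, let $f \in P^\dm$. Let $y_1,\dots,y_h \in K[[t]]$ be the images under $\theta_P$ of regular parameters of $R'_\fp$. They are part of a regular system of parameters, so $\theta_P(P) \subset (y)$ by admissibility. Thus all derivatives of $\theta_P(f)$ of order less than $m$ lie in $(y)$. Lemma \ref{4.2} (a), applied to $\bar K[[t]]$, gives $\theta_P(f) \in (y)^m$. So modulo $(t)^{m+1}$ the series $\theta_P(f)$ is a form of degree $m$ in the $y_j$ with coefficients in $K = k(\fp)$. It is therefore congruent to the image of an element of $R'_\fp$, as required.

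\emph{Step 4.} Let $f \in C$. By Step 3 and \eqref{pre} there are $a, u \in R'$ with $u \notin \fp$ and $u\theta(f) - a \in \fp^{(m)}T$. The $R'$-module $F = T/R'$ is flat, so $u$ is a non-zerodivisor on $F/\fp^{(m)}F$. Hence the class of $\theta(f)$ lies in $\fp^{(m)}F$.

This holds for each $\fp_l = P_l \cap R'$, and $\bigcap_l \fp_l^{(m)}F = (\bigcap_l \fp_l^{(m)})F$ by flatness. So there is a single $b \in R'$ with $\theta(f-b) \in \fp_l^{(m)}T$ for all $l$. By \eqref{pre} we have $f - b \in \bigcap_l P_l^\dm$.
\end{proof}

\begin{theorem} \label{4.4}
Let $R$ be a ring with coordinates and $C$ a $\tau$-algebra. Let $J = J_1 \cap \dots \cap J_s$ with admissible primes $J_j$, and put $\fp_j = J_j \cap R$. Assume for each $j$ that
\begin{itemize}
\item[(i)] $K_j = k(J_j)$ is finite over $k(\fp_j)$;
\item[(ii)] $(C/J_j)[1/g_j]$ is integral over $R[1/g_j]$ for some $g_j \in R \setminus \fp_j$.
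\end{itemize}
Then $A = C/J$ is unramified over $R$, in particular of finite type, and $\varprojlim C/J^\dm \simeq \hat R^A$ as topological $R$-algebras.
\end{theorem}

\begin{proof}
\emph{Step 1: $\Omega_{(C/J^\dm)/R} = 0$.} Let $\xi$ be a geometric point of $A$ over $\eta$. Put $R' = R_\eta$ and $C' = C \otimes_R R'$, and extend $\xi$ to $C'$. A subscript $\xi$ will denote localization at its kernel. The ring $C'/J_jC'$ embeds in $K_j \otimes_R R'$, which is a finite product of fields algebraic over $K_j$. So $J_jC'$ is a finite intersection of primes $P$ with $PC'_P = J_jC'_P$, and these primes are admissible. After localizing at $\xi$ only those contained in $\ker\xi$ matter. By \eqref{bc} and Proposition \ref{4.3},
\begin{equation} \label{onto}
R' \to \big((C/J^\dm) \otimes_R R'\big)_\xi \quad \text{is onto.}
\end{equation}
The target is faithfully flat over $(C/J^\dm)_\xi$. So the module of differentials vanishes at $\xi$, and hence everywhere.

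\emph{Step 2: $A$ is of finite type} (compare \cite{O} for this kind of argument). Fix $j$. Let $V$ be the normalization of $R/\fp_j$ in $K_j$, a finite $R$-module. Let $W \subset K_j$ be the ring generated by $V$ and $C/J_j$. By (ii) we have $V \subset W \subset V[1/g_j]$.

Let $\xi$ be a geometric point of $W$, and let $R'$ be as above. Then $V' = (V \otimes_R R')_\xi$ is the strict Henselization of $V_\xi$, a normal domain algebraic over $V$. Since $W$ is a quotient of $V \otimes_R A$, it follows from \eqref{onto} that $V' \to (W \otimes_R R')_\xi$ is onto. This map is injective on $V$, so it is bijective. Thus $W_\xi \subset V' \cap K_j = V_\xi$, that is, $W_\xi = V_\xi$.

The height one primes $\mathfrak r$ of $V$ with $W \not\subset V_{\mathfrak r}$ contain $g_j$, so they are finite in number. Let $\fa$ be their product. If $\xi(\fa) = 0$, then $W \subset V_\xi \subset V_{\mathfrak r}$ for one of these primes, which is absurd. Hence $1 = \sum a_lw_l$ with $a_l \in \fa$ and $w_l \in W$. Since $V$ is normal, every $w \in W$ satisfies $\fa^e w \subset V$ for some $e$. Then $w = w(\sum a_lw_l)^e$ is a polynomial in the $w_l$ over $V$. So $W$ is of finite type over $R$.

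The product of the rings $W$, over all $j$, is a module-finite extension of $A$. By the Artin--Tate Lemma $A$ is of finite type.

\emph{Step 3.} Now $A$ is unramified; write $A = S/\fj$. Lemma \ref{2.1} (b) gives compatible surjections $S \to C/J^\dm$. Let $\mathfrak P_j \subset S$ be the prime corresponding to $J_j$. The embeddings $C/J^\dm \subset \prod_j K_j[t]/(t)^m$ yield local maps $S_{\mathfrak P_j} \to K_j[[t]]$ that agree with $\theta_{J_j}$ on $R$. Regular parameters of $R_{\fp_j}$ are regular parameters of $S_{\mathfrak P_j}$, so these maps preserve orders by Lemma \ref{4.2} (a). Hence the kernel of $S \to C/J^\dm$ is $\bigcap_j \mathfrak P_j^{(m)}$. It lies between $\fj^m$ and $\fj^{(m)}$, and Lemma \ref{2.2} finishes the proof.
\end{proof}

\begin{remark} \label{4.5}
Let $R = k[x]$ or $k[[x]]$ with $k$ of characteristic $p$. If $[k:k^p] = \infty$, then $R$ has no finite $p$-basis, and we use the $\Gamma$-construction of Hochster and Huneke (cf. \cite[(6.11), (6.13)]{HH2}). Fix a $p$-basis $\Sigma$ of $k$. For a cofinite subset $\Gamma \subset \Sigma$ put $k_e = k(\Gamma^{1/p^e})$, and let $R^\Gamma$ be $\bigcup_e k_e[x]$ or $\bigcup_e k_e[[x]]$. This is a regular ring, faithfully flat and purely inseparable over $R$, with the finite $p$-basis $x \cup (\Sigma \setminus \Gamma)$. Given finitely many fields $K_j$, each finite over a residue field of $R$, one can choose $\Gamma$ such that all $K_j \otimes_R R^\Gamma$ are fields.

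The Taylor map of $R^\Gamma$ preserves $R$. Indeed, for $q = p^e > |\alpha|$ the operator $\partial_\alpha$ is linear over $R \cap (R^\Gamma)^q$, and $R$ is spanned over this subring by monomials in the $p$-basis. We use this restriction to define $\tau$-algebras over $R$. The maps $\theta_\eta$ factor through $R^\Gamma$, so they are flat, and Lemma \ref{4.2} (a) holds for $\fp$ whenever $k(\fp) \otimes_R R^\Gamma$ is a field.

Theorem \ref{4.4} remains true for $R$, provided all $K_j \otimes_R R^\Gamma$ are fields. In that case the $J_j$ extend to primes of $C \otimes_R R^\Gamma$ that satisfy its hypotheses over $R^\Gamma$. The conclusions of Steps 1 and 2 descend to $R$ by \eqref{bc} and faithful flatness, and Step 3 is unchanged.
\end{remark}

\begin{proof}[Proof of Corollary \ref{1.3}]
Write $Y = V(I) \cap U$, where $U$ is open and $I = \bigcap \fp_j$ with minimal primes $\fp_j \in U$. By Lemma \ref{2.2} the ring in question is
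\[
C = \varprojlim H^0(U, R/I^{(m)}) \subset \prod_j \hat R_{\fp_j}.
\]
It is a $\tau$-subalgebra, where in characteristic $p$ we choose $\tau$ as in Remark \ref{4.5}. The kernels $J_j$ of $C \to k(\fp_j)$ are admissible, since they map into $\fp_j\hat R_{\fp_j}$. Condition (ii) holds for any $g_j \notin \fp_j$ with $\Spec R_{g_j} \subset U$. By Lemma \ref{4.2} (a), $J^\dm$ is the kernel of $C \to H^0(U,R/I^{(m)})$. So $C = \varprojlim C/J^\dm$, and Theorem \ref{4.4} applies.
\end{proof}

\section{The case of arbitrary cohomological degree}

Until the last step of the proof of Theorem \ref{1.2}, let $R = k[x]$ or $k[[x]]$ over an arbitrary field. Let $M = H^i_I(R) \neq 0$ and $\Lambda = \End_R(M)$. For $\fp \in \Ass M$ put $G_\fp = H^0_\fp(M_\fp)$.

\begin{lemma} \label{5.1}
The set $\Ass M$ is finite. For $\fp \in \Ass M$ the $R_\fp$-module $G_\fp$ is Artinian, and $(0:_M\fp)_g$ is finitely generated over $R_g$ for some $g \notin \fp$.
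\end{lemma}

\begin{proof}
The first two assertions are the finiteness theorems for associated primes and Bass numbers in \cite{HS} and \cite{L1}. Choose a finitely generated $L \subset 0:_M\fp$ such that $L_\fp$ is the socle of $G_\fp$. We claim that $\Ass M/L$ is finite.

In characteristic zero $M$ is finitely generated over the ring of differential operators (cf. \cite{L1}). Take a good filtration $\{M_e\}_{e \geq 0}$ with $L \subset M_0$. The graded module is finitely generated over a polynomial ring over $R$, so it has finitely many associated primes in $R$. In characteristic $p$ take a root $M_0 \supset L$ of the $F$-finite module $M$, and put $M_e = F^e(M_0)$ (cf. \cite{L2}). Then $M_{e+1}/M_e = F^e(M_1/M_0)$ has the same associated primes as $M_1/M_0$ (cf. \cite{HS}). In both cases the claim follows.

Thus $(0:_M\fp)/L$ has finitely many associated primes, and they all contain $\fp$ strictly. Choose $g \notin \fp$ in their intersection.
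\end{proof}

Let $\mathcal E_\fp$ be the $\hat R_\fp$-span of the image of $\Lambda$ in $\End(G_\fp)$. By Matlis duality it is a module-finite $\hat R_\fp$-algebra. So it has finitely many minimal primes, and their intersection is nilpotent. Let $\mathcal A_1,\dots,\mathcal A_s$ be the quotients of all the $\mathcal E_\fp$ by their minimal primes, and let $\fp_j \in \Ass M$ be the prime that belongs to $\mathcal A_j$. The center of $\mathcal A_j$ is a domain, finite over $\hat R_{\fp_j}$, hence a complete local ring $(O_j,\fn_j,L_j)$. Put
\[
N = \ker\Big(\Lambda \to \prod_j \mathcal A_j\Big), \qquad \bar\Lambda = \Lambda/N.
\]
Since $\bar\Lambda$ spans each $\mathcal A_j$ over $\hat R_{\fp_j}$, its center is $C = \bar\Lambda \cap \prod_j O_j$.

\begin{lemma} \label{5.2}
\begin{itemize}
\item[(a)] $N$ is nilpotent.
\item[(b)] Suppose that $u_1,\dots,u_r \in \Lambda$ map into the Jacobson radical of every $\mathcal A_j$. Then each element of $M$ is killed by all sufficiently long words in $u_1,\dots,u_r$.
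\end{itemize}
\end{lemma}

\begin{proof}
(a) Some power $N^a$ kills all $G_\fp$. Let $v \in M$ have support of codimension at least $h$, and let $\phi \in N^a$. A prime $\fp$ of height $h$ in the support of $v$ is associated to $M$, and $v/1 \in G_\fp$. So $\phi(v)/1 = 0$ in $M_\fp$. Hence $\phi(v)$ has support of codimension at least $h+1$, and $N^{a(\dim R+1)} = 0$.

(b) Let $L \subset M$ be finitely generated and non-zero, with minimal prime $\fp$. Then $L_\fp \subset G_\fp$ is killed by some $\fp^a$. The $u_l$ map into the Jacobson radical of $\mathcal E_\fp$, whose $b$-th power lies in $\fp^a\mathcal E_\fp$ for some $b$. The sum of the modules $wL$, over all words $w$ of length $b$, is finitely generated and has strictly smaller support than $L$. Noetherian induction on the support proves the assertion.
\end{proof}

The objects above do not depend on a Taylor map. In characteristic $p$ we now choose $\tau$ as in Remark \ref{4.5}, such that all $L_j \otimes_R R^\Gamma$ are fields. The same then holds for all fields between $k(\fp_j)$ and $L_j$.

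\begin{lemma} \label{5.3}
The rings $\Lambda$, $\mathcal A_j$, $O_j$, $\bar\Lambda$ and $C$ are $\tau$-algebras, compatibly with the maps between them.
\end{lemma}

\begin{proof}
The $\partial_\alpha$ act on the \v Cech complex. This gives $\tau : M \to M[[t]]$ with $\tau(rv) = \tau(r)\tau(v)$. Its continuous $t$-linear extension $\sigma_t$ to $M[[t]]$ is a semilinear automorphism, and $\sigma_t\sigma_{t'} = \sigma_{t+t'}$. For $\phi \in \Lambda$ put
\[
\tau(\phi) = \sigma_t\,\phi\,\sigma_t^{-1} \in \End_{R[[t]]}(M[[t]]) = \Lambda[[t]].
\]
This makes $\Lambda$ a $\tau$-algebra. The same construction applies compatibly to $M_\fp$ and $G_\fp$, so $\mathcal E_\fp$ is a $\tau$-algebra.

Let $P$ be a minimal prime of $\mathcal E_\fp$, and let $P' \subset P$ be the kernel of $\mathcal E_\fp \to (\mathcal E_\fp/P)[[t]]$. Let $a,b \notin P'$, and let $\bar a,\bar b$ be the lowest coefficients of their images for a degree monomial order. Choose $\lambda \in \mathcal E_\fp$ with $\bar a\lambda\bar b \neq 0$. This is the lowest coefficient of the image of $a\lambda b$, so $a\lambda b \notin P'$. Hence $P'$ is prime, and $P' = P$. Thus $\tau$ descends to $\mathcal A_j$.

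Finally $\tau$ extends to an automorphism of $\mathcal A_j[[t]]$, which preserves the center $O_j[[t]]$. The assertions on $\bar\Lambda$ and $C$ follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
Let $J_j$ be the kernel of $C \to L_j$. Put $J = \bigcap_j J_j$ and $A = C/J$.

\emph{Step 1: Theorem \ref{4.4} applies.} Let $\theta_j : O_j \to L_j[[t]]$ be the Taylor expansion at $\fn_j$. The field $K_j = k(J_j) \subset L_j$ is finite over $k(\fp_j)$. We have $\fn_j = \Rad(\fp_jO_j)$, and $L_j[[t]]$ is faithfully flat over $K_j[[t]]$. So $J_j$ is admissible.

To check (ii), put $\fp = \fp_j$ and take $g$ from Lemma \ref{5.1}. Let $\phi \in \Lambda$ represent $f \in C$. There is a monic polynomial $\chi$ over $R_g$ such that $\chi(\phi)$ kills $(0:_M\fp)_g$, and hence the socle of $G_\fp$. An element $\psi \in \mathcal E_\fp$ that kills the socle acts locally nilpotently on $G_\fp$. So $1-\psi$ is a unit in $\End(G_\fp)$, and by module-finiteness also in $\mathcal E_\fp$. The ideal of all such $\psi$ therefore lies in the Jacobson radical. Hence $\chi(f) \in O_j$ is a non-unit, and it vanishes in $L_j$. This proves (ii).

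Thus $A = S/\fj$ is unramified, and $C \to \varprojlim C/J^\dm = \hat R^A$ has dense image.

\emph{Step 2: $C = \hat R^A$.} By Lemma \ref{4.2} (a) the composite $\hat R_{\fp_j} \to O_j \to L_j[[t]]$ is injective. Since $O_j$ is a domain integral over $\hat R_{\fp_j}$, the map $\theta_j$ is injective. So $\bigcap_m J^\dm = 0$ and $C \subset \hat R^A$.

By density and Nakayama's Lemma there are $u_1,\dots,u_r \in J$ that generate $\fj\hat R^A$. Then every $f \in \hat R^A$ is a convergent sum $\sum_\alpha c_\alpha u^\alpha$ with $c_\alpha \in C$. Choose lifts $\tilde c_\alpha, \tilde u_l \in \Lambda$. By Lemma \ref{5.2} (b) the sum
\[
\phi = \sum_\alpha \tilde c_\alpha \tilde u_1^{\alpha_1}\cdots\tilde u_r^{\alpha_r}
\]
is finite on each element of $M$, so it defines an element of $\Lambda$. In $\mathcal E_\fp$ the series converges $\fp$-adically. Its limit is the image of $\phi$, because every element of $G_\fp$ is killed by a power of $\fp$. So the image of $\phi$ in $\mathcal A_j$ is $\sum c_\alpha u^\alpha \in O_j$, and the class $\bar\phi$ lies in $C$. The difference $\bar\phi - \sum_{|\alpha|<m}c_\alpha u^\alpha$ maps into $\fn_j^m$ for all $j$, so it lies in $J^\dm$. Hence $\bar\phi = f$. This proves (b).

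\emph{Step 3: stable ideals.} Let $\mathfrak c \subset C$ be an ideal stable under all $\partial_\alpha$, and let $\fn \supset \mathfrak c$ be a maximal ideal. We claim that $\mathfrak cC_\fn = 0$. For a geometric point $\xi$ at $\fn$ we have $\theta_\xi(\mathfrak c) = 0$. By Step 2, regular parameters of $R_{\fn \cap R}$ are regular parameters of $C_\fn$. They form a regular sequence on $\kappa[[t]]$, which is flat over $R$. So $\theta_\xi : C_\fn \to \kappa[[t]]$ is flat, hence injective. This proves the claim.

\emph{Step 4: $\bar\Lambda$ is Azumaya.} We use two facts on polynomial identities (cf. \cite[13.5--13.7]{MR}).
\begin{itemize}
\item For each $\nu \geq 1$ there is a multilinear polynomial $h_\nu$ over $\mathbb Z$ which, over every field, takes only scalar values on $\nu \times \nu$ matrices, not all zero, and vanishes on smaller matrices (Razmyslov).
\item If a ring satisfies the identities of $M_\nu(\mathbb Z)$ and no non-zero quotient satisfies those of $M_{\nu-1}(\mathbb Z)$, then it is Azumaya over its center (Artin--Procesi).
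\end{itemize}
The regular ring $C$ is a finite product of domains $eC$. Each such idempotent satisfies $\tau(e) = e$, because idempotents of $C[[t]]$ are constant. The ring $e\bar\Lambda$ embeds in the product of those $\mathcal A_j$ in which $e$ becomes $1$. Each of them is an order in a central simple algebra. Let $\nu$ be the largest degree that occurs. Then $e\bar\Lambda$ satisfies the identities of $M_\nu(\mathbb Z)$.

The values of $h_\nu$ on $e\bar\Lambda$ are central. By multilinearity their additive span $\mathfrak c$ is an ideal of $eC$ that is stable under all $\partial_\alpha$. It is non-zero, because $\bar\Lambda$ spans each $\mathcal A_j$. By Step 3 we have $\mathfrak c = eC$. So $h_\nu$ vanishes on no non-zero quotient of $e\bar\Lambda$, and $e\bar\Lambda$ is Azumaya over $eC$. This proves (c).

All ideals of an Azumaya algebra are extended from its center. So $\bar\Lambda$ has no non-zero nilpotent ideal, and (a) follows from Lemma \ref{5.2} (a). Under the hypothesis of (d) we may take $g = 1$ in Step 1. Then $A$ is module-finite, and (d) follows from (c) and Lemma \ref{2.1} (c). By Cohen's Structure Theorem this settles the complete case.

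\emph{Step 5: smooth algebras.} Let $R$ be smooth over $k$. We may assume that $R = P/\fa$, where $P = k[x]$ and $\fa$ is a prime of height $r$. By smoothness the $\fa$-adic completion $P'$ of $P$ is the completed symmetric $R$-algebra of the projective module $\fa/\fa^2$. Put $H = H^r_\fa(P)$ and $H_m = 0:_H\fa^m$. Locally on $R$ the module $H$ is a module of inverse polynomials. So $H$ is $R$-flat, $H_1$ is invertible, and $H_m \simeq \Hom_R(P'/\fa^mP',H_1)$.

Let $I' \subset P$ be the preimage of $I$. Then $M' = H^{i+r}_{I'}(P)$ equals $H^i_I(H) = M \otimes_R H$, and $0:_{M'}\fa^m = M \otimes_R H_m$. By adjunction
\[
\End_P(M \otimes_R H_m) = \Hom_R(M \otimes_R H_m, M \otimes_R H_1) = \Lambda \otimes_R P'/\fa^mP'.
\]
Thus $\Lambda' = \End_P(M')$ is the $\fa$-adic completion of $\Lambda \otimes_R P'$, and $\Lambda = \Lambda'/\fa\Lambda'$. By the case already proved, $\Lambda'/N'$ is Azumaya over some $\hat P^{A'}$, with $N'$ nilpotent. Let $N$ be the image of $N'$ in $\Lambda$. Then $\Lambda/N$ is Azumaya over $\hat P^{A'}/\fa\hat P^{A'} = \hat R^A$, where $A = A'/\fa A'$. This gives (a), (b) and (c) for $R$.
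\end{proof}

\section{Examples}

The first example shows that module-finiteness is lost over a regular local ring that is not complete, and that both extreme values of $A$ occur in Theorem \ref{1.1}.

\begin{example} \label{6.1}
Let $R = k[x_1,\dots,x_4]_{(x)}$, $\fa = (x_1,x_2)$, $\fb = (x_3,x_4)$ and $I = \fa \cap \fb$. Then $A = D = R/\fa \times R/\fb$ and $B = \hat R^\fa \times \hat R^\fb$. The quotient $k[[x_1,x_2]]$ of $B/\fb B$ is not finite over $R/\fb$. So $B$ is not finite over $\hat R^I$.

Now let $I$ define the cone with coordinate ring $k[u^4,u^3v,uv^3,v^4]$. Then $D$ is obtained by adjoining $u^2v^2$, and $D/(R/I)$ has length one. The closed fibre of $D$ is not reduced. So $A = R/I \neq D$ and $B = \hat R^I$.
\end{example}

Next we show that the form of Theorem \ref{1.2} cannot be simplified.

\begin{example} \label{6.2}
Let $R = k[[x_1,\dots,x_4]]$ and $E = E(k)$, and let $\fa$ and $\fb$ be as above. The Mayer--Vietoris sequence gives $H^3_{\fa\cap\fb}(R) = E$ and $H^4_{\fa\cap\fb}(R) = 0$. Put $\fp = (x_1-x_3,x_2,x_4)$ and $I = \fa\cap\fb\cap\fp$. Since $V(I) \setminus V(\fa\cap\fb) = \{\fp\}$, the minimal injective resolution of $R$ yields an exact sequence
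\[
0 \to E \to H^3_I(R) \to E(R/\fp) \to 0,
\]
which splits. Hence $N = \Hom_R(E(R/\fp),E) \neq 0$, and $\Lambda/N = R \times \hat R_\fp$ is not a finite $R$-module. The ring $\Lambda$ acts on $N$ from the left through $\End_R(E) = R$, and $x_1N = N$. By Nakayama's Lemma $N$ is not finitely generated, so $\Lambda$ is not left Noetherian.

For $I = \fa\cap\fb\cap(x_1-x_3,x_2-x_4)$ the Mayer--Vietoris sequence gives $H^3_I(R) = E^2$. Here $N = 0$ and $\Lambda = M_2(R)$ is not commutative.
\end{example}

The last example shows that Theorem \ref{1.2}, unlike Theorem \ref{1.1}, fails in mixed characteristic. It uses a construction of Ma \cite{Ma}.

\begin{example} \label{6.3}
Let $R_0 = \mathbb Z_2[[x_1,\dots,x_6]]$, and let $I$ be the monomial ideal of the six-vertex triangulation of the real projective plane. By \cite[Proposition 4.5]{DSZ} we have $H^4_I(R_0) \simeq H^6_{(x)}(R_0/2R_0)$. The complete regular local ring $R = R_0[[y,z]]/(2-yz)$ is flat over $R_0$. So $H^4_I(R) \simeq H^6_{(x)}(R/2R)$, and
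\[
\End_R(H^4_I(R)) \simeq R/2R = \mathbb F_2[[x_1,\dots,x_6,y,z]]/(yz).
\]
This ring is reduced, but it is neither regular nor flat over $R$.
\end{example}

\begin{problem} \label{6.4}
Do parts (a), (b) and (c) of Theorem \ref{1.2} hold for every regular ring containing a field? Our proof needs differential operators on $R$ itself, and we do not know the answer for $i > c$.
\end{problem}

\end{document}
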